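\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\cN}{\mathcal N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\bW}{\mathbb W}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Milnor-Hamm fibrations of $f\bar g$]{A short proof of the Milnor-Hamm fibration theorem for $f\bar g$}
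\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo dos Santos, Ribeiro and Tib\u ar obtained a Milnor-Hamm fibration for $f\bar g$ from Thom type conditions on the holomorphic pair $(f,g)$. We give a short proof of their theorem which needs no analysis of the singular fibres or of the discriminant of $(f,g)$. One argument produces the fibration in all three cases of the theorem, and the hypothesis that this discriminant consists of lines drops out.
\end{abstract}

\maketitle

\section{Introduction}

Milnor \cite{Mi} attached a local fibration to a holomorphic function germ. Hamm \cite{Ha} did the same, away from the discriminant, for an isolated complete intersection singularity (ICIS). Ara\'ujo dos Santos, Ribeiro and Tib\u ar \cite{ART} carried Hamm's picture over to real map germs whose discriminant has positive dimension. For $h=f\bar g$, with $f,g:(\bC^n,0)\to(\bC,0)$ holomorphic, their \emph{Milnor-Hamm fibration} is
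\begin{equation}\label{eq:fib}
h_{|}: B_\e\cap h^{-1}(D_\eta\m \Disc h)\to D_\eta\m\Disc h, \qquad 0<\eta\ll\e,
\end{equation}
where $B_\e\subset\bC^n$ and $D_\eta\subset\bC$ are the open ball and the open disc centred at $0$.

Their main theorem \cite[Theorem 4.3]{ART} provides this fibration for coprime $f$ and $g$ in three cases: $(f,g)$ is an ICIS; $(f,g)$ is Thom regular; $(f,g)$ is $\partial$-Thom regular and its discriminant is a union of lines. It also says that $h$ is Thom regular in the first case and $\partial$-Thom regular in the third. We prove all this as Theorem \ref{t:main}, without the hypothesis on lines.

Three points have to be settled, and the existing proof deals with them as follows.

\begin{enumerate}
\item The image and the discriminant of $h$ must be well-defined germs. In \cite[Theorem 2.7]{ART} this rests on a semicontinuity argument for the pencil $f=\alpha g$, on the fact that $\Disc(f,g)$ is a complex curve, and on Puiseux parametrisations of its branches.

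\item A Thom condition for $h$ is needed where exactly one of $f,g$ vanishes. It is taken from Parameswaran and Tib\u ar \cite[proof of Theorem 3.1, Step 1]{PT}, who combine the \L ojasiewicz inequality with Hironaka's theorem \cite{Hi} on $(a_f)$-stratifications.

\item A Thom condition for $h$ is needed along $\{f=g=0\}$. The fibres of $(f,g)$ lie in those of $h$, but a regular point of $h$ may be singular for $(f,g)$. For this reason Step 2 of the same proof works with the stratified singular fibres of $(f,g)$, and \cite{ART} separates the lines of $\Disc(f,g)$ from its other branches.
\end{enumerate}

In \S\ref{s:nice} we settle (a) by a winding number and a count of arcs. In \S\ref{s:fib} we obtain the fibration, together with its independence of the radii, from one application of Ehresmann's theorem. In \S\ref{s:thom} we read (b) off the Whitney condition (a) for the set $\{h=t^q\}$, so that Hironaka's theorem is not needed. The main simplification concerns (c). Written in terms of covectors, the Thom condition can be tested on any dense open set. We may therefore ignore the singular points of $(f,g)$, and (c) becomes the chain rule.

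Let us compare with the rest of the literature. Joi\c ta and Tib\u ar \cite[Corollary 5.9]{JT} gave a second route for Thom regular $(f,g)$. It also starts from the proof in \cite{PT}, and it continues through their theory of tame stratified map germs.\footnote{That route yields in addition a singular fibration over the discriminant. This is not part of \cite[Theorem 4.3]{ART} and we do not treat it.} More general statements on (a) are \cite[Proposition 2.4]{JST} and those of \cite[\S3]{JT}; their proofs use the discriminant of a holomorphic pair.

Several of our ingredients are borrowed. The division into (b) and (c), the factorisation of $h$ through $(f,g)$, and the estimate \eqref{eq:loj} come from \cite{PT}. The device of adding a variable $t$ is due to Hamm and L\^e \cite{HL}, and was used for real maps by Massey \cite{Ma} and in \cite{CJT}. The relative conormal space is classical, see \cite{HMS}.

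Both the positive dimensional discriminant and the difficulty in (c) already occur for very simple pairs:

\begin{example}
Let $f=x$ and $g=x+x^2+y^2$ on $\bC^2$. Then $\Sing(f,g)=\{y=0\}$, whereas $\Sing h$ is the real curve $\{y=0,\ |1+x|=|1+2x|\}$. Thus $\Disc h$ has dimension one, and most singular points of $(f,g)$ are regular points of $h$.
\end{example}

\section{The image and the discriminant of $f\bar g$}\label{s:nice}

From now on $f,g:(\bC^n,0)\to(\bC,0)$, $n>1$, are non-constant holomorphic germs. They are defined on an open ball $U$ centred at $0$, which we shrink when convenient, and we take $\overline{B_\e}\subset U$. We set
\[ F:=(f,g),\qquad h:=f\bar g, \]
and we write $V_G:=G^{-1}(0)$ for any real analytic map $G:(U,0)\to(\bR^p,0)$. The condition $\gcd(f,g)=1$ means that $\dim_\bC V_F=n-2$. Manifolds are smooth and embedded.

We use Sard's theorem and the following basic facts, see \cite{BM}. The closure of a semi-analytic set is semi-analytic. The analytic image of a relatively compact semi-analytic set is subanalytic. A bounded subanalytic subset of $\bR$ of measure zero is finite. If a subanalytic subset of $\bC$ has measure zero and contains $0$, then in a small disc $D_{\eta_0}$ it consists of $0$ and finitely many disjoint smooth arcs
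\begin{equation}\label{eq:arcs}
\{se^{i\varphi_j(s)}\mid 0<s<\eta_0\}.
\end{equation}

\begin{definition}[{\cite[Definitions 2.2 and 2.6]{ART}}]
The germ $G$ is \emph{nice} if the germs at $0$ of $G(B_\e)$ and of $G(B_\e\cap\Sing G)$ do not depend on the small radius $\e$. Its \emph{discriminant} $\Disc G$ is then the union of the boundary of the first germ and the closure of the second. It is subanalytic of dimension less than $p$.
\end{definition}

\begin{lemma}\label{l:nice}
If $\gcd(f,g)=1$, then $h$ is nice, and $\Disc h$ is the germ of $C_\e:=h(B_\e\cap\Sing h)$ for every small $\e$.
\end{lemma}

\begin{proof}
Every ball $B_\e$ contains a point $x$ with $f(x)=0\neq g(x)$. Choose a complex line through $x$ on which $f\not\equiv0$. In this line take a closed disc $K\subset B_\e$ centred at $x$, so small that $g$ has no zero on $K$ and $f$ has none on $\partial K$. The loop $h_{|\partial K}$ has the same winding number about $0$ as $f_{|\partial K}$, and this number is positive. Hence $h(K)$ contains a neighbourhood of $0$, and the germ of $h(B_\e)$ is $(\bC,0)$.

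The set $C_\e$ is subanalytic, contains $0$, and has measure zero. Its germ thus consists of $0$ and finitely many arcs, and in particular it is closed. For $\e'<\e$, the germ of the subanalytic subset $C_{\e'}\subset C_\e$ consists of $0$ and some of these arcs. The number of arcs can drop only finitely often as $\e$ decreases, so the germ is eventually constant.
\end{proof}

\section{Conormal covectors and the Milnor-Hamm fibration}\label{s:fib}

\begin{definition}[{\cite[Definition 3.1]{ART}}]
The nice germ $h$ has a \emph{Milnor-Hamm fibration} if for each small $\e$ there is $\eta>0$ such that \eqref{eq:fib} is a smooth locally trivial fibration over each component of its base, and if, up to diffeomorphisms, this fibration depends neither on $\e$ nor on $\eta$.
\end{definition}

\begin{definition}
The \emph{relative conormal space} $\cN(G)$ is the closure, in the real cotangent bundle of $U$, of the set
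\begin{equation}\label{eq:conormal}
\{(x,\ell\circ dG(x))\mid x\in U,\ \ell\in(\bR^p)^*\}.
\end{equation}
Its fibre over $x$ is denoted by $\cN_x(G)$. We call a manifold $S\subset V_G$ \emph{$G$-adapted} if, for every $x\in S$, all covectors in $\cN_x(G)$ vanish on $T_xS$.
\end{definition}

Points of $V_G$ are $G$-adapted, and so are submanifolds of $G$-adapted manifolds. The set \eqref{eq:conormal} is semi-analytic, since belonging to the row space of $dG(x)$ is a condition on minors. Hence $\cN(G)$ is semi-analytic too.

We use Ehresmann's theorem in this form: a proper smooth map from a manifold with boundary, which is a submersion and restricts to a submersion on the boundary, is a smooth locally trivial fibration over each component of its target. If the target is $P\times I$, with $I$ an interval, then the fibration is the product with $I$ of a fibration over $P$.

\begin{proposition}\label{p:fib}
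If $\gcd(f,g)=1$ and $V_h$ is a countable union of $h$-adapted manifolds, then $h$ has a Milnor-Hamm fibration.
\end{proposition}

\begin{proof}
Let $\rho(x):=\|x\|^2$, and consider the closed semi-analytic set
\[ E:=\{x\in U\mid d\rho(x)\in\cN_x(h)\}. \]
A point of $E$ on an $h$-adapted manifold $S$ is a critical point of $\rho_{|S}$. By Sard's theorem, the subanalytic set $\rho(E\cap V_h\cap B_\e)$ has measure zero, so it is finite. We may therefore fix $\e_0$ such that $E\cap V_h\cap B_{\e_0}\subset\{0\}$ and such that Lemma \ref{l:nice} applies to all $\e\le\e_0$. We then fix $\eta_0$ such that the representative $\Delta:=C_{\e_0}\cap D_{\eta_0}$ of $\Disc h$ consists of $0$ and arcs \eqref{eq:arcs}.

Let $I$ be any open interval with $\overline I\subset(0,\e_0)$. The compact set $\{x\in E\mid \|x\|\in\overline I\}$ misses $V_h$, so $|h|\ge\eta$ on it for some $0<\eta<\eta_0$. We let the radius of the ball vary, and consider
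\[
\{(x,r)\mid r\in I,\ \|x\|\le r,\ h(x)\in D_\eta\m\Delta\}\to (D_\eta\m\Delta)\times I,\qquad (x,r)\mapsto(h(x),r).
\]
This map is proper, and it is a submersion because $h(x)\notin\Delta$. On the boundary $\{\|x\|=r\}$ it is the map $x\mapsto(h(x),\|x\|)$, which is a submersion because in addition $x\notin E$. By Ehresmann's theorem it is a fibration, and a product along $I$. Removing the boundary, we see that the maps \eqref{eq:fib}, for $\e\in I$, are locally trivial fibrations, all isomorphic over $D_\eta\m\Delta$. Any two radii in $(0,\e_0)$ lie in such an interval $I$.

Finally, by \eqref{eq:arcs} there is a diffeomorphism $D_\eta\m\Delta\simeq L\times(0,\eta)$ whose second component is the modulus, where $L$ is a circle or a finite union of open intervals. The fibration is a product along $(0,\eta)$ as well, so decreasing $\eta$ does not change it up to diffeomorphisms.
\end{proof}

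\section{Thom conditions and the fibration theorem}\label{s:thom}

Let $A\subset U$ and $S\subset V_G$ be manifolds. The pair $(A,S)$ satisfies \emph{Thom's condition $(a_G)$} if $T\supset T_xS$ whenever $x_k\in A$, $x_k\to x\in S$ and $\ker d(G_{|A})(x_k)\to T$ in a Grassmannian.

\begin{definition}[{\cite[\S4]{ART}, \cite[\S3]{PT}}]\label{d:thom}
The germ $G$ is \emph{$\partial$-Thom regular} if, for some $\e$, the set $B_\e\cap V_G$ has a semi-analytic Whitney (a) stratification such that $(B_\e\m G^{-1}(\Disc G),S)$ satisfies $(a_G)$ for each stratum $S$.

We write $\NT_G\subset\{0\}$ if each point of $V_G\m\{0\}$ near $0$ has a neighbourhood with a finite stratification, compatible with $V_G$, in which all pairs of strata $(A,S)$ with $S\subset V_G$ satisfy $(a_G)$.\footnote{This local reading is the weakest form of Thom regularity, and we use it as a hypothesis. As a conclusion we prove the strongest form, recalled in \S\ref{ss:icis}.}
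\end{definition}

The next lemma is what allows us to ignore singular points.

\begin{lemma}\label{l:dense}
Let $S\subset V_G$ be a manifold, and let $A\subset U$ be an open set which is dense in a neighbourhood of $S$. Then $(A,S)$ satisfies $(a_G)$ if and only if $S$ is $G$-adapted.
\end{lemma}

\begin{proof}
The covectors $\ell\circ dG(y)$ form the annihilator of $\ker dG(y)$. So if $x_k\to x\in S$ and $\ker dG(x_k)\to T$, then the annihilator of $T$ lies in $\cN_x(G)$. When $S$ is $G$-adapted, this gives $T\supset T_xS$.

Conversely, let $x\in S$ and $\xi\in\cN_x(G)$. For fixed $\ell$, the covector $\ell\circ dG(y)$ is continuous in $y$. Near $x$, the closure of \eqref{eq:conormal} is therefore unchanged if we allow only points of $A$. Thus $\xi=\lim\ell_k\circ dG(x_k)$ with $x_k\in A$ and $x_k\to x$. Along a subsequence, $\ker dG(x_k)$ tends to some $T$. Then $\xi$ vanishes on $T$, and $T\supset T_xS$ by $(a_G)$.
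\end{proof}

We need two results of \L ojasiewicz \cite{Lo}. The first is the gradient inequality: after shrinking $U$, there is $\theta\in(0,1)$ such that $\|df\|\ge|f|^\theta$ and $\|dg\|\ge|g|^\theta$ on $U$. The second is that a real analytic set has a locally finite semi-analytic Whitney stratification in which finitely many prescribed semi-analytic subsets are unions of strata.

\begin{proposition}\label{p:adapted}\
\begin{enumerate}
\item Every $F$-adapted manifold is $h$-adapted.
\item There is a semi-analytic Whitney stratification $\bH$ of $V_h$, compatible with $V_F$ and with any finite family of semi-analytic subsets of $V_F$, whose strata outside $V_F$ are $h$-adapted.
\end{enumerate}
\end{proposition}

\begin{proof}
The covectors $\ell\circ dh$ are those of the form
\begin{equation}\label{eq:chain}
\re(\lambda\,dh)=\re(\lambda\bar g\,df+\bar\lambda\bar f\,dg),\qquad\lambda\in\bC.
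\end{equation}
Hence $\cN(h)\subset\cN(F)$, which proves (a).

For (b), choose a positive integer $q$ such that $\delta:=1-\frac1q-\theta>0$. Take a semi-analytic Whitney stratification of
\[ X:=\{(x,t)\in U\times\bC\mid h(x)=t^q\} \]
compatible with $X\cap\{t=0\}=V_h$, with $V_F$ and with the given subsets. Let $\bH$ consist of its strata in $V_h$.

Let $x\in S\in\bH$ with $x\notin V_F$, say $f(x)=0\ne g(x)$; the other case is symmetric. A complex linear form has the same norm as its real part. So \eqref{eq:chain} gives, near $x$ and for some $c>0$,
\begin{equation}\label{eq:loj}
\|\re(\lambda\,dh)\|\ \ge\ |\lambda|\,|f|^\theta\bigl(|g|-|f|^{1-\theta}\|dg\|\bigr)\ \ge\ c\,|\lambda|\,|h|^\theta .
\end{equation}
Let $\xi\in\cN_x(h)$ be the limit of $\xi_k=\re(\lambda_k\,dh(x_k))$, where $x_k\to x$. Choose $t_k$ with $t_k^q=h(x_k)$. Then $(x_k,t_k)\to(x,0)$ in $X$, and \eqref{eq:loj} gives
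\[ |\lambda_k t_k^{q-1}|=|\lambda_k|\,|h(x_k)|^{\theta+\delta}\le c^{-1}\|\xi_k\|\,|h(x_k)|^\delta\to0 . \]
So the covectors $\xi_k-\re(q\lambda_kt_k^{q-1}dt)$ tend to $\xi$. Each of them is the differential at $(x_k,t_k)$ of the function $\re\bigl(\lambda_k(h-t^q)\bigr)$, which is zero on $X$. It therefore vanishes on the tangent space to the stratum through $(x_k,t_k)$. Along a subsequence this stratum is fixed and its tangent spaces converge. By Whitney's condition (a) their limit contains $T_xS$, so $\xi$ vanishes on $T_xS$.
\end{proof}

We can now prove \cite[Theorem 4.3]{ART}. There, part (c) carries the further assumption that $\Disc(f,g)$ is a union of lines.

\begin{theorem}\label{t:main}
For non-constant holomorphic germs $f,g:(\bC^n,0)\to(\bC,0)$, $n>1$, the germ $f\bar g$ is nice and has a Milnor-Hamm fibration in each of the following cases:
\begin{enumerate}
\item $(f,g)$ defines an ICIS;
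\item $\gcd(f,g)=1$ and $\NT_{(f,g)}\subset\{0\}$;
\item $\gcd(f,g)=1$ and $(f,g)$ is $\partial$-Thom regular.
\end{enumerate}
Moreover, $f\bar g$ is $\partial$-Thom regular in cases \textup{(a)} and \textup{(c)}, and Thom regular in case \textup{(a)}.
\end{theorem}

\begin{proof}
In all cases $\dim_\bC V_F=n-2$, so $h$ is nice by Lemma \ref{l:nice}. We claim that, after shrinking $U$, the set $V_F$ is a countable union of $F$-adapted manifolds. This is Lemma \ref{l:dense} for three choices of the open set $A$.

\smallskip\noindent
(a). Take $A=U$. The map $F$ is a submersion along $V_F\m\{0\}$, so $(a_F)$ holds along this manifold by the continuity of $\ker dF$.

\smallskip\noindent
(b). Cover $V_F\m\{0\}$ by countably many neighbourhoods as in Definition \ref{d:thom}. In each of them, take for $A$ the union of the open strata.

\smallskip\noindent
(c). Take $A=U\m F^{-1}(\Disc F)$. Since $\dim_\bC V_F=n-2$ and the fibre dimension is upper semicontinuous, $F$ is a submersion on a dense open set. As $\Disc F$ has empty interior, $A$ is dense.

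\smallskip
By the claim and Proposition \ref{p:adapted}, the set $V_h$ is a countable union of $h$-adapted manifolds. Proposition \ref{p:fib} now gives the fibration.

In cases (a) and (c), the $F$-adapted manifolds just found are semi-analytic and finite in number. Choose $\bH$ compatible with them. Then every stratum $S\in\bH$ is $h$-adapted, so $(U,S)$ satisfies $(a_h)$ by Lemma \ref{l:dense}. In particular $h$ is $\partial$-Thom regular. The Thom regularity in case (a) is checked below.
\end{proof}

\subsection{Thom regularity in the ICIS case}\label{ss:icis}

In \cite[Definitions 6.1 and 6.8]{ART}, a \emph{regular stratification} of $h$ is a pair $(\bW,\bS)$ of subanalytic Whitney stratifications of $B_\e$ and of the target, with connected strata, such that $h$ maps each stratum submersively onto a stratum. The discriminant and the closure of the image are required to be unions of strata. The germ $h$ is \emph{Thom regular} if there is such a pair, with $\{0\}\in\bS$, in which all pairs of strata $(A,S)$ with $S\subset V_h$ satisfy $(a_h)$.

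Finite regular stratifications always exist, and can be taken compatible with finitely many given subanalytic sets. This is the stratification theorem for proper maps \cite[Part I, \S1.7]{GM}, applied to $h$ on $\overline{B_\e}$.

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Let $F$ define an ICIS, and put $Z:=V_h\cup\Sing h$. Near each $x\in V_h\m\{0\}$ we have $Z=V_h$. For $x\notin V_F$ this follows from \eqref{eq:loj}. For $x\in V_F$ it follows from \eqref{eq:chain}, since $df$ and $dg$ are independent near $x$.

Take a regular stratification $(\bW,\bS)$ compatible with both origins, with $Z$, and with the stratification $\bH$ chosen above. Keep $\bS$ and the strata inside $Z$. Merge the other strata into the connected components of the manifolds $(B_\e\m Z)\cap h^{-1}(\Sigma)$, for $\Sigma\in\bS$. Each merged stratum $A$ maps submersively onto its $\Sigma$, and on it $\ker d(h_{|A})=\ker dh$.

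The Whitney conditions persist. Outside $Z$, the new stratification is the pull-back of $\bS$ by a submersion. At points of $Z$, a merged stratum $A$ produces no new limits of tangent spaces and secants, because the old strata which are open in $A$ have dense union in $A$.

It remains to check $(a_h)$ for a pair $(A,S)$ with $S\subset V_h$. This is trivial for $S=\{0\}$. Otherwise $Z=V_h$ near $S$, so we may assume that $A$ lies in $V_h$ or is a merged stratum. In the first case $(a_h)$ is Whitney's condition (a). In the second it follows from $(a_h)$ for the pair $(U,S)$, which holds because $S$ lies in a stratum of $\bH$.
\end{proof}

\end{document}
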